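\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defeq}{\coloneqq}

\title{Ex-Ante Proportionality and Ex-Post EF1\\ for Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study lotteries over allocations of indivisible goods that are fair both before and after the draw. For any number $n$ of agents with monotone subadditive valuations, we prove that there is a lottery over complete allocations that gives every agent, in expectation, at least $1/n$ of her value for all the goods, and whose every outcome is envy-free up to one good (EF1). The same lottery is ex-ante $\frac12$-envy-free and ex-post $\frac12$-EFX. It can be supported on $n$ allocations, and a lottery with the same fairness guarantees can be computed in polynomial time from value queries. Previous lotteries over EF1 allocations guaranteed only about half of the proportional share, even for submodular valuations.
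\end{abstract}

\section{Introduction}

Can a random allocation of indivisible goods be fair both before and after it is drawn? Fairness before the draw is easy to obtain. If one of $n$ agents is chosen uniformly at random and receives the whole set $M$ of goods, then the lottery is \emph{ex-ante proportional}: the random bundles $A_i$ satisfy
\[
  \E[v_i(A_i)]\geq\frac{v_i(M)}{n}
  \qquad\text{for every agent }i.
\]
Every outcome of this lottery, however, leaves $n-1$ agents with nothing. Fairness after the draw is also attainable on its own. For all monotone valuations, some allocation is \emph{envy-free up to one good} (EF1), meaning that any envy disappears when one good is removed from the envied bundle \citep{Lipton2004,Budish2011}. But a fixed EF1 allocation can give an agent nothing with certainty, as happens when there is a single good.

A \emph{best-of-both-worlds} guarantee combines the two kinds of fairness. Proportionality is a natural benchmark when valuations are \emph{subadditive}, since every partition into $n$ bundles then contains one worth at least $v_i(M)/n$ to agent $i$. This class includes the additive, submodular, and XOS valuations. We ask:
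\begin{quote}
Under subadditive valuations, can a lottery over EF1 allocations give every agent her full proportional share in expectation?
\end{quote}

For additive valuations the answer is yes. \citet{AFSV2024} constructed a lottery over EF1 allocations that is ex-ante envy-free, and hence ex-ante proportional. The same guarantee is known for matroid-rank valuations \citep{BEF2021} and multi-demand valuations \citep{HSV2024}.

For general subadditive valuations, the known guarantees lose a factor of about two. \citet{FMNP2024} gave a lottery that is ex-ante $\frac12$-envy-free, ex-post EF1, and ex-post $\frac12$-EFX. It secures $v_i(M)/(2n-1)$ for each agent. \citet{Kavitha2025} obtained half of the proportional share with a lottery over EFX allocations that may leave some goods unassigned. \citet{PV2026} showed that an exact guarantee would follow if some EF1 allocation could always be made envy-free by payments. They also showed that such an allocation can fail to exist for three submodular agents. To our knowledge, the question above was open even for submodular valuations.

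\subsection{Our contribution}

We answer the question affirmatively, and we retain the three guarantees of \citet{FMNP2024} listed above. All allocations in our results are complete.

\begin{theorem}\label{thm:main}
Suppose that $n$ agents have monotone subadditive valuations over a finite set $M$ of goods. There is a lottery over at most $n$ allocations such that
\begin{equation}\label{eq:main}
  \E[v_i(A_i)]\geq\frac{v_i(M)}{n}
  \quad\text{and}\quad
  \E[v_i(A_i)]\geq\frac12\,\E[v_i(A_j)]
  \qquad\text{for all agents }i,j,
\end{equation}
and every allocation in its support is both EF1 and $\frac12$-EFX.
\end{theorem}

The share $v_i(M)/n$ cannot be increased, as identical additive valuations show. The support size cannot be reduced, as a single good shows.

The first inequality comes from a statement that needs only monotonicity. Define the \emph{average share} of agent $i$ by
\begin{equation}\label{eq:share}
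  s_i\defeq\min\Bigl\{\frac1n\sum_{j=1}^n v_i(X_j):X\text{ is an EF1 allocation}\Bigr\}.
\end{equation}
If $v_i$ is subadditive, then $s_i\geq v_i(M)/n$.

\begin{theorem}\label{thm:monotone}
For all monotone valuations, there is a lottery over at most $n$ EF1 allocations such that $\E[v_i(A_i)]\geq s_i$ for every agent $i$.
\end{theorem}

Both results have algorithmic versions with a larger support.

\begin{theorem}\label{thm:algorithm}
Suppose that the valuations take integer values in $[0,V]$ and are accessed by value queries. Lotteries with the fairness guarantees of Theorems~\ref{thm:main} and~\ref{thm:monotone}, supported on at most $n^2+1$ allocations, can be computed deterministically in time polynomial in $n$, $|M|$, and $\log(V+2)$.
\end{theorem}

The proof also finds a single EF1 allocation with welfare at least $\frac1n\sum_iv_i(M)$ for subadditive valuations (Corollary~\ref{cor:welfare}). This doubles the guarantee of \citet{BBS2020}. We do not obtain exact ex-ante \emph{envy-freeness} together with EF1; see Section~\ref{sec:discussion}.

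\subsection{Proof overview}

Our starting point is the method that \citet{DS2026} introduced to bound subsidies. They attach canonical prices to bundles and use the KKM theorem to find a distribution under which all expected prices agree. In our setting no money changes hands, and prices serve only as a certificate. They appear as error terms in the fairness inequalities of each outcome, and these terms cancel when all agents pay the same expected price.

\paragraph{Prices and walks.}
We maintain $n$ disjoint bundles, their canonical prices, and the resulting utilities $u_i$. Each nonempty bundle contains a good whose removal makes it worth at most $u_i$ to every agent $i$. Hence any assignment that gives each agent value at least $u_i$ is EF1.

To allocate more goods, we walk from an agent to the highest bidder for her bundle, then to the highest bidder for that agent's bundle, and so on. A bundle of price zero receives one unallocated good before the bids are taken. If the walk closes a cycle, we rotate the bundles on the cycle and no utility decreases.

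\paragraph{One allocation for each agent.}
The difficulty is that the goods may run out before any walk closes. We then close the walk that started at agent $h$ by letting her take the last bundle on it that she is willing to buy at its old price. This gives a complete EF1 allocation $X^h$ and prices $p^h$ such that
\[
  v_h(X^h_j)\leq u_h+p^h_j\qquad\text{for every }j.
\]
Other agents may still be envious at these prices. Proportionality, however, involves only the \emph{sum} of the prices. We therefore select the allocation $A$ among $X^1,\ldots,X^n$ whose price vector $p$ has the largest sum. It satisfies
\[
  v_i(A_i)-s_i\geq p_i-\frac1n\sum_jp_j
  \qquad\text{for all agents $i$ simultaneously.}
\]

\paragraph{Balancing expected prices.}
Multiplying each valuation by a positive weight changes the prices but not the set of EF1 allocations. We apply KKM on the simplex of weights, whereas \citet{DS2026} apply it on a simplex of cut positions. Their boundary condition is that an empty bundle has price zero. Ours is that an agent's price tends to zero with her weight. A small perturbation keeps every weight positive, and a limit removes the remaining error. For the algorithm, linear programming replaces KKM.

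\subsection{Related work}

\paragraph{Best-of-both-worlds fairness.}
For additive valuations, \citet{BEF2022} combined ex-ante proportionality with ex-post share guarantees. \citet{HSV2024} studied unequal entitlements and several nonadditive classes. For monotone valuations, \citet{Kavitha2025} obtained ex-ante $\frac12$-envy-freeness with a lottery over partial EFX allocations. Theorem~\ref{thm:monotone} covers the same class of valuations and allocates every good.

\paragraph{Weights and prices.}
\citet{ColeTao2021} used a fixed-point argument on agent weights to obtain envy-free and Pareto-efficient lotteries. \citet{PV2026} reduced ex-ante envy-freeness to the existence of suitable envy-freeable allocations at every rescaling of the valuations. Their reduction uses duality and a stationary distribution, and we use the same device in Section~\ref{sec:computation}. The allocations we supply to it need not be envy-freeable, which is why their counterexample does not apply. The properties of least supporting prices that we need are classical \citep{DGS1986}; see also \citet{HalpernShah2019}.

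\paragraph{Envy cycles.}
Our walks are a priced version of the envy-cycle procedure of \citet{Lipton2004}. The idea of adding distinct unallocated goods to unenvied bundles in order to close a cycle is due to \citet{CKMS2021}. Starting from a matching of single goods is a standard route to approximate EFX \citep{AMN2020,FMNP2024}. The main new step is the completion of walks that do not close (Lemma~\ref{lem:open}), together with the selection among the resulting allocations (Lemma~\ref{lem:weighted}).

\section{Model and preliminaries}\label{sec:preliminaries}

The agents form the set $N=\{1,\ldots,n\}$, and $M$ is a set of $m$ goods. We write $S+g$ and $S-g$ for $S\cup\{g\}$ and $S\setminus\{g\}$. Every valuation $v_i:2^M\to\R_{\geq0}$ satisfies $v_i(\emptyset)=0$ and is \emph{monotone}: $v_i(S)\leq v_i(T)$ whenever $S\subseteq T$. It is \emph{subadditive} if $v_i(S\cup T)\leq v_i(S)+v_i(T)$ for all $S,T$. We prove Theorems~\ref{thm:main} and~\ref{thm:monotone} together. Definitions and claims marked as belonging to the \emph{subadditive case} are used only for Theorem~\ref{thm:main}.

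\paragraph{Allocations.}
An \emph{allocation} $A=(A_1,\ldots,A_n)$ is an ordered partition of $M$ into possibly empty bundles. It is \emph{EF1} if, for all $i,j$ with $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\geq v_i(A_j-g)$. It is \emph{$\frac12$-EFX} if $2v_i(A_i)\geq v_i(A_j-g)$ for all $i,j$ and all $g\in A_j$. Both notions are unchanged when each valuation is multiplied by a positive constant.

\paragraph{Lotteries.}
A \emph{lottery} is a probability distribution over allocations. A property holds \emph{ex post} if every allocation in the support has it. The two conditions in \eqref{eq:main} are called \emph{ex-ante proportionality} and \emph{ex-ante $\frac12$-envy-freeness}. Expectations are always taken over the values of realized bundles.

\medskip
We rely on two known results. The first is a consequence of the KKM theorem \citep{KKM1929}. Let $\Delta=\{x\in\R^n_{\geq0}:\sum_kx_k=1\}$.

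\begin{lemma}[{\citealp[Lemma~8]{DS2026}}]\label{lem:kkm}
If $F_1,\ldots,F_n:\Delta\to\R_{\geq0}$ are continuous and each $F_k$ vanishes on the face $x_k=0$, then $F_1,\ldots,F_n$ take a common value at some point of $\Delta$.
\end{lemma}

The second is needed only for Theorem~\ref{thm:algorithm}.

\begin{lemma}[{Ellipsoid method; \citealp[Chapter~6]{GLS1988}}]\label{lem:ellipsoid}
Consider an infeasible finite system of rational linear inequalities in $D$ variables, each of encoding length at most $L$. Suppose that an oracle, given any rational point, returns an inequality of the system that the point violates. Then, in time polynomial in $D$ and $L$ with each oracle call counted as one step, one can find an infeasible subsystem consisting of inequalities returned by the oracle.
\end{lemma}

\section{Canonical prices}\label{sec:prices}

Let $B=(B_1,\ldots,B_n)$ be pairwise disjoint bundles, which need not cover $M$. A \emph{matching} is a permutation $\sigma$ of $N$, and its weight is $\sum_iv_i(B_{\sigma(i)})$. A vector $r\in\R^n$ \emph{supports} $\sigma$ if
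\[
  v_i(B_{\sigma(i)})-r_{\sigma(i)}\geq v_i(B_k)-r_k
  \qquad(i,k\in N),
\]
and it supports $B$ if it supports some matching. The following facts appear in \citet[Section~3]{DS2026}. We include the short proof.

\begin{lemma}[Least supporting prices]\label{lem:prices}
Among the nonnegative vectors that support $B$, there is a coordinatewise least one, $q$. It supports every maximum-weight matching, has a zero coordinate, and can be computed in polynomial time from the values $v_i(B_k)$.
\end{lemma}

\begin{proof}
Suppose that $r$ supports $\sigma$, and let $\tau$ be any matching. The numbers
\[
  \bigl(v_i(B_{\sigma(i)})-r_{\sigma(i)}\bigr)-\bigl(v_i(B_{\tau(i)})-r_{\tau(i)}\bigr)
  \qquad(i\in N)
\]
are nonnegative, and their sum is the weight of $\sigma$ minus the weight of $\tau$. If $\tau$ has maximum weight, they all vanish, so $r$ supports $\tau$.

Renumber the bundles so that the identity matching has maximum weight. Then $r$ supports $B$ exactly when
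\begin{equation}\label{eq:difference}
  r_k\geq r_j+v_j(B_k)-v_j(B_j)\qquad(j,k\in N).
\end{equation}
Give the arc $(j,k)$ length $v_j(B_k)-v_j(B_j)$. No directed cycle has positive length, since rotating the bundles on it would improve the matching. Let $q_k$ be the largest length of a directed walk ending at $k$, with the trivial walk allowed. This vector is nonnegative, satisfies \eqref{eq:difference}, and is computable by the Bellman--Ford algorithm. Adding up \eqref{eq:difference} along a walk shows that every nonnegative solution is at least $q$. Finally, subtracting $\min_kq_k$ from all coordinates gives another nonnegative solution, so this minimum is zero.
\end{proof}

We call $q$ the \emph{canonical prices} of $B$, and
\[
  u_i\defeq\max_k\bigl(v_i(B_k)-q_k\bigr)
\]
the \emph{canonical utilities}. These are nonnegative because some price is zero. From now on, bundles are numbered so that the identity matching has maximum weight. Thus
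\begin{equation}\label{eq:support}
  v_i(B_i)=u_i+q_i
  \quad\text{and}\quad
  v_i(B_k)\leq u_i+q_k
  \qquad(i,k\in N).
\end{equation}
An index $k$ is \emph{free} if $q_k=0$. The next lemma links every other index to a free one through agents who are willing to switch bundles.

\begin{lemma}[Substitutes]\label{lem:substitutes}
In polynomial time, one can choose for every non-free index $k$ an agent $\varphi(k)$ with
\[
  v_{\varphi(k)}(B_k)=u_{\varphi(k)}+q_k,
\]
in such a way that repeated application of $\varphi$ leads from any non-free index to a free one.
\end{lemma}

\begin{proof}
Start with the set $Z$ of free indices. Suppose that $Z\neq N$. We claim that some $i\in Z$ and $k\notin Z$ satisfy $v_i(B_k)=u_i+q_k$. Otherwise, all these inequalities in \eqref{eq:support} are strict. All prices outside $Z$ are positive, so we can lower them by a common small amount. The agents in $Z$ still prefer their own bundles by strictness. So do the other agents, whose own prices fall at least as much as any other price. This contradicts the minimality of $q$.

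Set $\varphi(k)=i$, add $k$ to $Z$, and repeat until $Z=N$. Each non-free index points to one that entered $Z$ earlier, which proves the last assertion.
\end{proof}

\section{Allocating goods along walks}\label{sec:walks}

This section proves the deterministic statement on which our lotteries rest.

\begin{proposition}[Priced allocations]\label{prop:priced}
There are a vector $u\in\R^n_{\geq0}$ and allocations $X^1,\ldots,X^n$ such that the numbers $p^h_j\defeq v_j(X^h_j)-u_j$ have the following properties for every $h\in N$:
\begin{enumerate}
  \item $p^h_j\geq0$ for every $j$, and $X^h$ is EF1;
  \item $v_h(X^h_j)\leq u_h+p^h_j$ for every $j$;
  \item in the subadditive case, $X^h$ is $\frac12$-EFX and $v_i(X^h_j)\leq2u_i+p^h_j$ for all $i,j$.
\end{enumerate}
For rational valuations, they can be computed in polynomial time with value queries.
\end{proposition}

\subsection{Safe bundles and states}

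Given $u\in\R^n_{\geq0}$, call a bundle $S$ \emph{safe at $u$} if it is empty or contains a good $g$ with
\[
  v_i(S-g)\leq u_i\qquad\text{for every }i.
\]
In the subadditive case, we require in addition that $v_i(S)\leq2u_i$ for every $i$ whenever $|S|\geq2$. A bundle that is safe at $u$ remains safe at any $u'\geq u$.

Suppose that an allocation consists of bundles that are safe at $u$ and gives each agent $i$ value at least $u_i$. Then it is EF1. In the subadditive case it is also $\frac12$-EFX: a bundle with at least two goods is worth at most $2u_i$ to agent $i$, and a singleton becomes empty when its good is removed.

For disjoint bundles $B$, call $R=M\setminus\bigcup_kB_k$ the \emph{pool}. We say that $B$ is a \emph{state} if all its bundles are safe at its canonical utilities $u$, and
\begin{equation}\label{eq:pool}
  v_i(\{g\})\leq u_i\qquad(i\in N,\ g\in R).
\end{equation}

\begin{lemma}[Initial state]\label{lem:initial}
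A state exists and can be found in polynomial time.
\end{lemma}

\begin{proof}
Bundles with at most one good are safe at every $u\geq0$. If $m\leq n$, put the goods in distinct bundles, so that the pool is empty.

If $m>n$, give the agents distinct single goods so as to maximize their total value, and let $B_i$ consist of the good of agent $i$. It remains to check \eqref{eq:pool}. Fix $i\in N$ and $g\in R$. Let $k_0=i$, and set $k_{t+1}=\varphi(k_t)$ until a free index $k_\ell$ is reached, possibly with $\ell=0$. These indices are distinct. Give $g$ to agent $i$, give $B_{k_t}$ to agent $k_{t+1}$ for each $t<\ell$, and discard $B_{k_\ell}$. The total value changes by
\[
  v_i(\{g\})+\sum_{t<\ell}\bigl(u_{k_{t+1}}+q_{k_t}\bigr)-\sum_{t\leq\ell}\bigl(u_{k_t}+q_{k_t}\bigr)
  =v_i(\{g\})-u_i.
\]
This change is nonpositive by the choice of $B$.
\end{proof}

\begin{lemma}[Extending a free bundle]\label{lem:extension}
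In a state, let $k$ be free and let $g\in R$. Then $B_k+g$ is safe at $u$. In the subadditive case, $v_i(B_k+g)\leq2u_i$ for every $i$.
\end{lemma}

\begin{proof}
Removing $g$ leaves $B_k$, and $v_i(B_k)\leq u_i$ for every $i$ by \eqref{eq:support}. In the subadditive case, \eqref{eq:pool} gives $v_i(B_k+g)\leq v_i(B_k)+v_i(\{g\})\leq2u_i$.
\end{proof}

\subsection{Closed walks}

Fix a state with a nonempty pool, and choose $\varphi$ as in Lemma~\ref{lem:substitutes}. The \emph{walk from $h$} starts at $k_0=h$. At step $t=0,1,\ldots$, it defines a bundle $C_t$ and an agent $k_{t+1}$ as follows.
\begin{itemize}
  \item If $k_t$ is not free, set $C_t=B_{k_t}$ and $k_{t+1}=\varphi(k_t)$.
  \item If $k_t$ is free, take a good $g\in R$ not yet used in this walk and set $C_t=B_{k_t}+g$. Let $k_{t+1}$ be an agent $i$ who maximizes $v_i(C_t)-u_i$.
\end{itemize}
If $k_{t+1}\in\{k_0,\ldots,k_t\}$, the walk stops and is \emph{closed}. Otherwise, if it has now used every good of the pool, it stops and is \emph{open}. In all other cases it continues. A walk has at most $n$ steps. If $\ell$ is its last step, then $k_0,\ldots,k_\ell$ are distinct.

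Write $c_t\defeq v_{k_{t+1}}(C_t)-u_{k_{t+1}}$ for the winning bid at step $t$. For both kinds of step,
\begin{equation}\label{eq:bid}
  c_t=\max_i\bigl(v_i(C_t)-u_i\bigr)\geq q_{k_t}.
\end{equation}
For a non-free index, this follows from \eqref{eq:support} and Lemma~\ref{lem:substitutes}, and $c_t=q_{k_t}$. For a free index, the equality holds by the choice of $k_{t+1}$. The inequality holds because monotonicity gives $v_{k_t}(C_t)\geq v_{k_t}(B_{k_t})=u_{k_t}$. Every bundle $C_t$ is safe at $u$, by the definition of a state and Lemma~\ref{lem:extension}.

\begin{lemma}[Closed walks]\label{lem:closed}
From a closed walk, one can compute a state with a strictly smaller pool.
\end{lemma}

\begin{proof}
Let $\ell$ be the last step, and let $k_{\ell+1}=k_a$ with $a\leq\ell$. For $a\leq t\leq\ell$, set $B'_{k_t}=C_t$ and $r_{k_t}=c_t$. For every other index $k$, set $B'_k=B_k$ and $r_k=q_k$. Goods used before step $a$ stay in the pool. At least one of $k_a,\ldots,k_\ell$ is free, since otherwise $\varphi$ would cycle without reaching a free index. Thus the pool of $B'$ is a proper subset of $R$.

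By \eqref{eq:support} and \eqref{eq:bid}, the vector $r$ is nonnegative and $v_i(B'_k)-r_k\leq u_i$ for all $i,k$. Match agent $k_{t+1}$ to $B'_{k_t}$ for $a\leq t\leq\ell$, and match every other agent to her old bundle. Each agent $i$ then has value minus price exactly $u_i$, so $r$ supports $B'$. By Lemma~\ref{lem:prices}, the canonical prices of $B'$ are at most $r$. Its canonical utilities $u'$ therefore satisfy $u'\geq u$.

All bundles of $B'$ are safe at $u$, and hence at $u'$. Condition~\eqref{eq:pool} persists because the pool shrinks and the utilities do not decrease. After renumbering the bundles, $B'$ is the required state.
\end{proof}

\subsection{Open walks}

An open walk places every good of the pool. Passing all its bundles to their winning bidders would leave the starting agent without a bundle, so we pass them on only along an initial segment.

\begin{lemma}[Open walks]\label{lem:open}
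If the walk from $h$ is open, one can compute an allocation $X^h$ that satisfies the three properties of Proposition~\ref{prop:priced}, where $u$ is the vector of canonical utilities of the current state.
\end{lemma}

\begin{proof}
Let $\ell$ be the last step. Set $P_{k_t}=C_t$ for $0\leq t\leq\ell$, and $P_k=B_k$ for every other index $k$. The bundles $P_1,\ldots,P_n$ partition $M$ and are safe at $u$.

Let $T\leq\ell$ be the largest index such that
\begin{equation}\label{eq:T}
  v_h(C_T)\geq u_h+q_{k_T}.
\end{equation}
Such an index exists, because $k_0=h$ and $v_h(C_0)\geq v_h(B_h)=u_h+q_h$. Define $X^h$ by giving $C_t$ to agent $k_{t+1}$ for each $t<T$, giving $C_T$ to agent $h$, and giving $P_k$ to every agent $k\notin\{k_0,\ldots,k_T\}$.

We claim that, whenever agent $j$ receives $P_k$,
\begin{equation}\label{eq:two-bounds}
  p^h_j\geq q_k
  \quad\text{and}\quad
  p^h_j\geq v_h(P_k)-u_h.
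\end{equation}
There are three cases.
\begin{itemize}
  \item If $k=k_t$ with $t<T$, then $p^h_j=c_t$. Both bounds follow from \eqref{eq:bid}.
  \item If $k=k_T$, then $j=h$. The first bound is \eqref{eq:T}, and the second is an equality.
  \item Otherwise $j=k$. Since $P_k\supseteq B_k$, we have $p^h_j\geq v_k(B_k)-u_k=q_k$. Moreover, $v_h(P_k)-u_h\leq q_k$. This follows from the maximality of $T$ if $k=k_t$ with $T<t\leq\ell$, and from \eqref{eq:support} if $k\notin\{k_0,\ldots,k_\ell\}$.
\end{itemize}

The first bound in \eqref{eq:two-bounds} shows that $p^h\geq0$. All bundles are safe at $u$, so $X^h$ is EF1, and it is $\frac12$-EFX in the subadditive case. The second bound is property~2.

For the inequality in property~3, let $X^h_j=P_k$. If $P_k=B_k$, then $v_i(P_k)\leq u_i+q_k\leq2u_i+p^h_j$. Otherwise, $P_k$ is a free bundle extended by one good of the pool, and $v_i(P_k)\leq2u_i$ by Lemma~\ref{lem:extension}.
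\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:priced}]
Begin with the state from Lemma~\ref{lem:initial}. While the pool is nonempty, construct one walk from each agent. If one of them is closed, apply Lemma~\ref{lem:closed} and repeat. This happens at most $m$ times.

If the pool becomes empty, set $X^h=B$ for every $h$. Then $p^h=q$, and the three properties follow from safety and \eqref{eq:support}. Otherwise, we reach a state in which all $n$ walks are open. Applying Lemma~\ref{lem:open} to each of them gives $X^1,\ldots,X^n$, with the same vector $u$.

Each round uses one maximum-weight matching, one longest-path computation, and $n$ walks of at most $n$ steps. Prices are recomputed from the bundle values in every round, so all numbers have polynomial encoding length.
\end{proof}

\section{Balancing expected prices}\label{sec:balancing}

We now turn the priced allocations into a lottery. We first express the ex-ante requirements as slack functions and bound each of them below by a difference of prices. We then choose agent weights that make these differences vanish in expectation.

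\subsection{Weighted outcomes}

An \emph{outcome} is a tuple $\omega=(A,X^1,\ldots,X^n)$ of EF1 allocations, where $A$ must also be $\frac12$-EFX in the subadditive case. Only $A$ is implemented. The allocation $X^i$ serves as a benchmark for agent $i$. There are finitely many outcomes. Define
\[
  f_{ii}(\omega)\defeq v_i(A_i)-\frac1n\sum_{j\in N}v_i(X^i_j),
  \qquad
  f_{ij}(\omega)\defeq2v_i(A_i)-v_i(A_j)\quad(j\neq i).
\]
Let $I=N\times N$ in the subadditive case, and let $I=\{(i,i):i\in N\}$ otherwise. Our goal is a distribution over outcomes with
\begin{equation}\label{eq:goal}
  \E[f_{ij}]\geq0\qquad\text{for every }(i,j)\in I.
\end{equation}

Fix $V\geq\max_iv_i(M)$, so that $|f_{ij}|\leq2V$. To treat both kinds of slack together, let $\gamma^{ii}\in\Delta$ be the uniform vector, and let $\gamma^{ij}\in\Delta$ be the $j$th unit vector for $j\neq i$.

\begin{lemma}[Slack and prices]\label{lem:weighted}
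For every $w\in\R^n_{>0}$, there are an outcome $\omega(w)$ and a vector $p=p(w)$ such that $0\leq p_i\leq w_iV$ for every $i$, and
\begin{equation}\label{eq:slack}
  w_i\,f_{ij}(\omega(w))\geq\sum_{k\in N}\gamma^{ij}_k\,(p_i-p_k)
  \qquad\text{for every }(i,j)\in I.
\end{equation}
For rational data, they can be computed in polynomial time.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:priced} to the valuations $w_1v_1,\ldots,w_nv_n$. Choose $h$ to maximize $\sum_jp^h_j$, and set $A=X^h$ and $p=p^h$. Positive scaling preserves EF1 and $\frac12$-EFX, so $\omega(w)=(A,X^1,\ldots,X^n)$ is an outcome for the original valuations. Since $w_iv_i(A_i)=u_i+p_i$ and $u_i\geq0$, we have $0\leq p_i\leq w_iV$.

Property~2 for the allocation $X^i$, followed by the choice of $h$, gives
\[
  w_i\sum_jv_i(X^i_j)\leq nu_i+\sum_jp^i_j\leq nu_i+\sum_jp_j.
\]
Hence $w_if_{ii}\geq p_i-\frac1n\sum_jp_j$. In the subadditive case, property~3 gives
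\[
  w_if_{ij}\geq2(u_i+p_i)-(2u_i+p_j)\geq p_i-p_j
  \qquad(j\neq i).\qedhere
\]
\end{proof}

Equal weights already yield the welfare bound stated in the introduction.

\begin{corollary}\label{cor:welfare}
For subadditive valuations, some EF1 and $\frac12$-EFX allocation $A$ satisfies $\sum_iv_i(A_i)\geq\frac1n\sum_iv_i(M)$. For rational valuations, it can be computed in polynomial time.
\end{corollary}

\begin{proof}
Take $w=(1,\ldots,1)$ and sum \eqref{eq:slack} over the pairs $(i,i)$. The prices cancel, and $\sum_jv_i(X^i_j)\geq v_i(M)$ by subadditivity.
\end{proof}

\subsection{Choosing the weights}

The prices $p(w)$ need not be continuous in $w$. We obtain continuous expected prices by rounding $w$ at random to a vertex of a fine triangulation.

\begin{proposition}[Nonnegative expected slack]\label{prop:balanced}
Some distribution supported on at most $n$ outcomes satisfies \eqref{eq:goal}.
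\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$, and set
\[
  \rho=\frac{\eta}{n(V+\eta)},
  \qquad
  \delta=\eta\rho.
\]
Triangulate $\Delta$ so that every cell has diameter at most $\delta$ in the maximum norm. At each vertex $w$ with all coordinates positive, fix $\omega(w)$ and $p(w)$ as in Lemma~\ref{lem:weighted}. At every other vertex, put $p(w)=0$.

A point $x\in\Delta$ is a convex combination of the $n$ vertices of a cell that contains it. Let $\mathbf w(x)$ be the random vertex drawn according to the coefficients of this combination, and define
\[
  Q_k(x)\defeq\E\bigl[p_k(\mathbf w(x))\bigr].
\]
The function $Q_k$ is the piecewise affine interpolation of $p_k$, so it is continuous. At every vertex we have $0\leq p_k(w)\leq w_kV$, and $\E[\mathbf w(x)]=x$. Hence
\begin{equation}\label{eq:boundary}
  0\leq Q_k(x)\leq x_kV.
\end{equation}

The functions $F_k(x)=Q_k(x)+\eta x_k$ therefore satisfy the hypotheses of Lemma~\ref{lem:kkm}. Let $x^*$ be a point at which they take a common value. Some coordinate of $x^*$ is at least $1/n$, so the common value is at least $\eta/n$. By \eqref{eq:boundary}, it is also at most $(V+\eta)x^*_i$ for every $i$. Thus $x^*_i\geq\rho$ for every $i$. Since $\delta<\rho$, the random vertex $\mathbf w=\mathbf w(x^*)$ always has positive coordinates, and the random outcome $\omega(\mathbf w)$ is defined. It takes at most $n$ values.

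The equality $F_i(x^*)=F_k(x^*)$ gives
\[
  Q_i(x^*)-Q_k(x^*)=\eta(x^*_k-x^*_i)\geq-\eta x^*_i.
\]
Fix $(i,j)\in I$ and take expectations in \eqref{eq:slack}. We obtain $\E[\mathbf w_if_{ij}(\omega(\mathbf w))]\geq-\eta x^*_i$. Because $|\mathbf w_i-x^*_i|\leq\delta$ and $|f_{ij}|\leq2V$, it follows that
\[
  \E\bigl[f_{ij}(\omega(\mathbf w))\bigr]
  \geq-\eta-\frac{2V\delta}{x^*_i}
  \geq-(1+2V)\,\eta.
\]

The distributions with support size at most $n$ on the finite set of outcomes form a compact set. Letting $\eta$ tend to zero and passing to a convergent subsequence proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:monotone}]
Draw an outcome from the distribution in Proposition~\ref{prop:balanced}, and implement its allocation $A$. The ex-post guarantees hold by the definition of an outcome. Every $X^i$ is EF1, so $\E[f_{ii}]\geq0$ and \eqref{eq:share} give
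\[
  \E[v_i(A_i)]\geq\E\Bigl[\frac1n\sum_jv_i(X^i_j)\Bigr]\geq s_i.
\]
This proves Theorem~\ref{thm:monotone}. In the subadditive case, $s_i\geq v_i(M)/n$, and the inequalities $\E[f_{ij}]\geq0$ for $j\neq i$ give ex-ante $\frac12$-envy-freeness. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Computing the lottery}\label{sec:computation}

Condition~\eqref{eq:goal} is a linear program with one variable for each outcome. Lemma~\ref{lem:weighted} provides a separation oracle for its dual, once the weights are chosen so that the prices cancel. We choose them by the stationary-distribution argument of \citet{PV2026}. Write $f(\omega)\in\R^I$ for the vector of slacks.

\begin{lemma}[Separation]\label{lem:separation}
Given a rational vector $y\in\R^I_{>0}$, one can compute in polynomial time an outcome $\omega$ with $\langle y,f(\omega)\rangle\geq0$.
\end{lemma}

\begin{proof}
Define
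\[
  Y_i=\sum_{j:(i,j)\in I}y_{ij},
  \qquad
  \Lambda_{ik}=\frac1{Y_i}\sum_{j:(i,j)\in I}y_{ij}\gamma^{ij}_k.
\]
Each row of $\Lambda$ sums to one. All entries are positive, because $(i,i)\in I$ and $\gamma^{ii}$ is uniform. Hence $\Lambda$ has a unique stationary distribution $\pi$. It is positive and can be computed by Gaussian elimination.

Apply Lemma~\ref{lem:weighted} with $w_i=Y_i/\pi_i$, and let $\omega=\omega(w)$. Multiplying \eqref{eq:slack} by $y_{ij}/w_i$ and summing over $I$ gives
\[
  \langle y,f(\omega)\rangle
  \geq\sum_i\pi_i\sum_k\Lambda_{ik}(p_i-p_k)
  =\sum_i\pi_ip_i-\sum_k\pi_kp_k
  =0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Consider the following system in the variables $y\in\R^I$:
\begin{equation}\label{eq:dual}
  y_{ij}\geq1\quad\text{for every }(i,j)\in I,
  \qquad
  \langle y,f(\omega)\rangle\leq-1\quad\text{for every outcome }\omega.
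\end{equation}
The entries of $f(\omega)$ are multiples of $1/n$ with absolute value at most $2V$, so every inequality has polynomial encoding length. If $y$ satisfies the first group of inequalities, Lemma~\ref{lem:separation} finds a violated inequality in the second group. The system is therefore infeasible and has a polynomial-time separation oracle. By Lemma~\ref{lem:ellipsoid}, we can compute a set $\Omega$ of polynomially many outcomes such that \eqref{eq:dual} remains infeasible when $\omega$ ranges only over $\Omega$. This set is nonempty, since the first group alone is feasible.

We claim that some distribution on $\Omega$ satisfies \eqref{eq:goal}. Otherwise, the convex hull of $\{f(\omega):\omega\in\Omega\}$ is disjoint from the nonnegative orthant. A strictly separating hyperplane then gives $y\geq0$ with $\langle y,f(\omega)\rangle<0$ for every $\omega\in\Omega$. Increasing all coordinates of $y$ slightly and multiplying by a large constant yields a solution of the restricted system, a contradiction.

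Finally, compute a basic feasible solution of the polynomial-size linear program that describes the distributions on $\Omega$ satisfying \eqref{eq:goal}. It has at most $|I|+1\leq n^2+1$ positive probabilities. The fairness guarantees follow from \eqref{eq:goal} as in the proof of Theorems~\ref{thm:main} and~\ref{thm:monotone}.
\end{proof}

\section{Discussion}\label{sec:discussion}

Subadditivity enters the argument in two places: it bounds the value of an extended free bundle, and it compares the average share with $v_i(M)/n$. Some assumption of this kind is necessary for proportionality. If two agents share two goods and $v_i(S)=|S|^2$, every EF1 allocation gives each of them value $1$, whereas $v_i(M)/2=2$. On the ex-post side, $\frac12$-EFX cannot be strengthened to EFX, since EFX allocations need not exist for subadditive valuations \citep{MS2026}.

\paragraph{Exact ex-ante envy-freeness.}
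We have not determined whether subadditive, or even submodular, valuations always admit an ex-ante envy-free lottery over complete EF1 allocations. Our proof would give one if the bound $2u_i+p^h_j$ in Proposition~\ref{prop:priced} could be replaced by $u_i+p^h_j$. That replacement is impossible: it would produce an EF1 allocation with supporting prices, which the example of \citet{PV2026} rules out. Can the factor $\frac12$ be improved while keeping EF1, perhaps by mixing several completions of the same state?

\paragraph{Smaller supports in polynomial time.}
The KKM argument gives a lottery over $n$ allocations, but it does not find one efficiently. The algorithm uses up to $n^2+1$ allocations and relies on the ellipsoid method. It would be interesting to reach support size $n$ in polynomial time, or to balance the expected prices by a combinatorial procedure.

\end{document}
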